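\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ext}{\mathit{ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}
\newenvironment{proof}{\par\noindent{\it Proof.}\quad}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}

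\title{A Short Proof of the Plancherel Theorem\\ for Kleinian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Fix a connected linear simple Lie group $G$ of real rank one, with symmetric
space $X=G/K$, and a torsion-free convex-cocompact subgroup $\Gamma$ of infinite
covolume. Given a finite-dimensional unitary representation $(\vp,V_\vp)$ of
$\Gamma$, the group $G$ acts by right translations on the Hilbert space
$L^2:=L^2(\Gamma\backslash G,\vp)$ of functions $F:G\to V_\vp$ which satisfy
$F(\gamma g)=\vp(\gamma)F(g)$ and are square integrable modulo $\Gamma$.
Bunke and Olbrich \cite[Thm.~11.1]{BO} found the explicit decomposition
$$L^2=L^2_{ac}\oplus L^2_{cusp}\oplus L^2_{res}\oplus L^2_U\ .$$
The first summand is built from wave packets of Eisenstein series. The second
contains every discrete series representation infinitely often. The last two are
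described by invariant distributions carried by the limit set, and $L^2_{res}$
comes from residues of Eisenstein series.

The purpose of this paper is a short proof of that theorem, restated as Theorem
\ref{main} below. The proof treats all $G$ alike. It therefore also covers the
case left out in \cite{BO}, where $X$ is the Cayley hyperbolic plane and the
shifted critical exponent $\delta_\Gamma$ is non-negative.

The following work is closest to our subject.
\begin{itemize}
\item Special cases preceding \cite{BO} are due to, among others, Patterson
\cite{Pa75}, Lax--Phillips \cite{LP}, Mazzeo--Melrose \cite{MM}, and
Epstein--Melrose--Mendoza \cite{EMM}.
\item The proof in \cite{BO} rests on the meromorphic continuation of a map
$\ext$, which extends invariant sections from the domain of discontinuity
$\Omega$ across the limit set $\Lambda$. The continuation is obtained from a
parametrix for the scattering matrix, an embedding of $X$ into a larger space, and
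tensoring with finite-dimensional representations. The further steps use Green's
formula several times, a theory of Schwartz spaces, and Casselman's comparison
theorem.
\item This scattering theory was developed further in \cite{BO2} and \cite{Ol}.
Delarue and Hilgert \cite{DH} rely on it and exclude the Cayley plane for that
reason. They expect the restriction to be unnecessary and announce that they will
return to it.
\end{itemize}

We keep the objects introduced in \cite{BO}, but use none of the results of that
paper and none of the tools just listed. The proof has three steps.

First, $\Gamma$ expands near $\Lambda$. A partition of unity turns this into an
operator $L_\lambda$ on sections over $\partial X$ such that $1-L_\lambda$ is
Fredholm, and such that $\phi\circ(1-L_\lambda)$ depends only on $\phi_{|\Omega}$
when $\phi$ is invariant. This gives the continuation of $\ext$ and all finiteness
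statements at once (Section \ref{mero}).

Second, we write a matrix coefficient as an integral over $\bar N$ and read off its
asymptotics (Section \ref{asym}). They determine the discrete spectrum outside the
discrete series (Section \ref{disc}).

Third, multiplying the profile of a wave packet by $e^{-is\mu}$ preserves its norm
and moves it to infinity, where it becomes an ordinary Fourier integral. This
gives the Plancherel measure, and Bessel's inequality then rules out poles of
$\ext$ at non-zero imaginary parameters (Section \ref{wave}). It also shows that
suitable test functions moving to infinity are asymptotically wave packets. As they
detect $\phi_{|\Omega}$, the complement of the wave packets is discrete
(Section \ref{final}).

These ideas have ancestors. The expansion property is Sullivan's \cite{Su85}, and
the estimate for $L_\lambda$ is the usual one for transfer operators \cite{Ru}.
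Dynamical treatments of Poincar\'e series can be found in \cite{La} and, for Anosov
groups, in \cite{GLW}. Continuing an Eisenstein series as the unique solution of a
Fredholm problem is the principle of \cite{BL}. Moving states to infinity is the
method of time-dependent scattering theory \cite{En}, \cite{LP}, and it underlies
the Bernstein morphisms of \cite{DKKS}. The idea of applying \cite{Be} to Kleinian
manifolds comes from \cite{BO}. Further debts are noted where they occur.

From representation theory we quote three classical results, Facts \ref{KS},
\ref{dual} and \ref{GK}. The first two do not involve $\Gamma$, and the third
holds for every discrete subgroup. We also use the existence of the
Patterson--Sullivan measure.

\section{Geometric preliminaries}\label{geo}

Write $G=KAN$, let $M$ be the centralizer of $A$ in $K$, and put $P=MAN$, $o=eK$,
$\partial X=G/P=K/M$. For $Z\subset\partial X$ and $k\in K$ we abbreviate $kP\in Z$
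to $k\in Z$. We scale the metric of $X$ so that the short root has length one. Thus
$A=\{a_t\}$ with $d(o,a_to)=|t|$, and $\mathrm{Ad}(a_t)$ acts on $\mathfrak n$ with
eigenvalues $e^t$ and possibly $e^{2t}$, and with determinant $e^{2\rho t}$. Put
$h(ka_tn):=t$. Let $w\in K$ satisfy $wa_tw^{-1}=a_{-t}$, and let $\bar N=wNw^{-1}$.
Haar measures are normalized by $\int_Kdk=\int_{\bar N}e^{-2\rho h(x)}dx=1$, and
$dg$ is the product of $dk$ and the Riemannian measure of $X$.

For $x\in\bar N$ set $x_t:=a_txa_{-t}$. Define
$|\exp(Y_1+Y_2)|:=\|Y_1\|+\|Y_2\|^{1/2}$, where $Y_1$ and $Y_2$ lie in the short
and the long root space. Then $|x_t|=e^{-t}|x|$ and $d(x_t)=e^{-2\rho t}dx$. A
function $F$ has degree $z$ if $F(x_t)=e^{-zt}F(x)$. If it is continuous away from
$e$, then $\int_{a<|x|\le b}F(x)\,dx$ is a constant multiple of
$\int_a^b s^{z+2\rho-1}ds$.

On $G$ we use the polar coordinates
$$[k,t,l]:=ka_t(lw)^{-1}\ ,\qquad k,l\in K,\ t\ge0\ .$$
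For $t>0$ they are unique up to $(k,l)\mapsto(km,lwmw^{-1})$, $m\in M$. We have
$dg=\omega(t)e^{2\rho t}dk\,dt\,dl$, where $\omega(t)e^{2\rho t}$ is the volume of
a sphere of radius $t$ in $X$. The function $\omega$ increases to a finite limit
$\omega_X$.

By hypothesis $\Omega=\partial X\setminus\Lambda$ is non-empty, and $\Gamma$ acts
freely, properly and cocompactly on $X\cup\Omega$. Put
$B:=\Gamma\backslash\Omega$ and $d_\gamma:=d(o,\gamma o)$. Let $\delta_\Gamma$ be
the infimum of all $\nu\in\R$ with
$\sum_\gamma e^{-(\nu+\rho)d_\gamma}<\infty$. The action of $\Gamma$ on the convex
hull of $\Lambda$ is cocompact (see \cite{Bo}). Hence there is a compact set
$Q\subset G$ with $ka_t\in\Gamma Q$ for all $k\in\Lambda$, $t\ge0$. Fix a
$K$-invariant Riemannian metric on $\partial X$.

\begin{lem}\label{expand}
Let $\nu>\delta_\Gamma$. There are a finite set $S\subset\Gamma$ and smooth
functions $\eta_\gamma:\partial X\to[0,1]$, $\gamma\in S$, whose sum is $1$ near
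$\Lambda$, such that
\begin{enumerate}
\item the differential $D\gamma$ has norm at most $1/2$ on
$\gamma^{-1}\supp\eta_\gamma$,
\item $\sum_{\gamma\in S}\eta_\gamma(\gamma kP)\,e^{-(\nu+\rho)h(\gamma k)}\le1/2$
for all $k\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T>0$ and $k_0\in\Lambda$. Write $k_0a_T=\gamma q$ with $q\in Q$, and $q=kp$
with $k\in K$, $p\in AN$. Then $\gamma k=k_0a_Tp^{-1}$, so that $\gamma kP=k_0P$
and $h(\gamma k)=T-h(q)$. The differential of $a_T$ at $eP$ is
$\mathrm{Ad}(a_T)_{|\bar{\mathfrak n}}$. Therefore $d_\gamma>T-C$ and
\begin{equation}\label{good}
\|D\gamma(kP)\|<Ce^{-T}\ ,\qquad |h(\gamma k)-d_\gamma|<C\ ,
\end{equation}
with $C$ independent of $T$ and $k_0$. So the open sets
$\{\gamma kP\mid k\text{ satisfies (\ref{good})}\}$, $d_\gamma>T-C$, cover
$\Lambda$. Take a partition of unity near $\Lambda$ subordinate to a finite
subcover. The sum in 2.\ is at most
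$e^{C|\nu+\rho|}\sum_{d_\gamma>T-C}e^{-(\nu+\rho)d_\gamma}$. Both assertions follow
for large $T$.
\end{proof}

Choose $0\le\chi\in C_c(X\cup\Omega)$ with $\sum_\gamma\gamma^*\chi=1$, a compact
neighbourhood $\Sigma\subset\Omega$ of $\supp\chi\cap\partial X$, and
$0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near $\Sigma$. For a function $F$ on
$G$ put
$$F^\sharp(k,t,l):=e^{\rho t}F([k,t,l])\ .$$
Set $\vartheta(k,t):=\omega(t)\chi(ka_to)$ for $t>0$, and $\vartheta(k,t):=0$
otherwise. The scalar product of $L^2$ is then
\begin{equation}\label{polar}
(F_1,F_2)=\int_{K\times\R\times K}(F_1^\sharp,F_2^\sharp)\;\vartheta\;dk\,dt\,dl\ .
\end{equation}
We use this notation whenever the integral converges absolutely. Note that
$0\le\vartheta\le\omega_X$, that $\vartheta(k,t)\to\omega_X\chi(kP)$ as
$t\to\infty$, and that
\begin{equation}\label{outside}
t\text{ is bounded on }\{(k,t)\mid\vartheta(k,t)\ne0,\ k\notin\Sigma\}\ .
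\end{equation}

Call a compact set $Z\subset\Omega$ \emph{small} if it is disjoint from $\gamma Z$
for all $\gamma\neq e$. In this case take $\chi_1\in C_c(X\cup\Omega,[0,1])$ which
is $1$ near $Z$ and whose support is disjoint from its translates. Replacing $\chi$
by $\chi_1+(1-\sum_\gamma\gamma^*\chi_1)\chi$ we can arrange that $\chi=1$ near
$Z$, and then that $\Sigma\cap\gamma Z=\emptyset$ for $\gamma\ne e$. We call such a
choice \emph{adapted} to $Z$.

\section{Representation theoretic preliminaries}\label{rep}

For $\sigma\in\hat M$ and $\lambda\in\C$ let $H_\lambda=H_{\sigma,\lambda}$ be the
space of smooth $v:G\to V_\sigma$ with
$$v(gma_tn)=e^{-(\lambda+\rho)t}\sigma(m)^{-1}v(g)\ .$$
It carries the left regular representation $\pi_\lambda$, which is called
$\pi^{\sigma,-\lambda}$ in \cite{BO}. The Casimir operator acts by
$\lambda^2+c_\sigma$ with $c_\sigma\in\R$. We identify the spaces $H_\lambda$ with
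each other by restriction to $K$ and use the scalar product of $L^2(K,V_\sigma)$.
For $\lambda\in i\R$ the completion $\bar H_{\sigma,\lambda}$ is unitary. By Schur's
lemma $\int_Ku(l)u'(l)^*dl$ is a scalar for $u,u'\in H_\lambda$. Hence
\begin{equation}\label{schur}
\int_K(Tu(l),T'u'(l))\,dl=\frac{\tr(TT'^*)}{\dim V_\sigma}\,(u,u')\ ,\qquad
T,T'\in\Hom(V_\sigma,V_\vp)\ .
\end{equation}

Let $\cD_\lambda$ be the space of continuous linear maps $H_\lambda\to V_\vp$. We
write its elements as generalized functions $\phi:G\to\Hom(V_\sigma,V_\vp)$ with
$\phi(gma_tn)=e^{(\lambda-\rho)t}\phi(g)\sigma(m)$, that is, as distribution
sections over $\partial X$. For every $g\in G$ the pairing is
\begin{equation}\label{pair}
\langle\phi,v\rangle=\int_K\phi(gk)v(gk)\,dk=\int_{\bar N}\phi(gx)v(gx)\,dx\ .
\end{equation}
The last expression is valid if $\phi$ is smooth, or if one of the factors vanishes
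near $gwP$, the only point missed by the chart $x\mapsto gxP$. We call $\phi$
\emph{invariant} if $\phi(\gamma g)=\vp(\gamma)\phi(g)$ for $\gamma\in\Gamma$, and
write $\phi\in{}^\Gamma\cD_\lambda$. The matrix coefficients
$$c_{\phi,v}(g):=\langle\phi,\pi_\lambda(g)v\rangle$$
then have the same equivariance. If they all lie in $L^2$, we call $\phi$
\emph{square integrable}.

The same notions apply to continuous maps $V_{\pi,\infty}\to V_\vp$, where
$V_{\pi,\infty}$ is the space of smooth vectors of $\pi\in\hat G$. By Frobenius
reciprocity the square integrable ones form the multiplicity space
$M_\pi\cong\Hom_G(V_\pi,L^2)$. Its scalar product is defined by
$(c_{\phi,v},c_{\phi',v'})=(\phi,\phi')(v,v')$. So the matrix coefficient map
identifies $M_\pi\hat\otimes V_\pi$ with the $\pi$-isotypic subspace of $L^2$.

Put $\sigma^w(m):=\sigma(w^{-1}mw)$.

\begin{fact}[{\cite{KS}, \cite[Ch.~10]{Wa}}]\label{KS}
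For $\Ree\lambda>0$ the integral $Jv(g):=\int_{\bar N}v(gwx)\,dx$ defines a
non-zero $G$-map $H_{\sigma,\lambda}\to H_{\sigma^w,-\lambda}$. It extends to a
meromorphic family of continuous operators. At $\lambda=i\mu$,
$\mu\in\R\setminus\{0\}$, both $J$ and $J^{-1}$ are holomorphic, and
$p_\sigma(\mu)^{1/2}J$ is unitary. Here $p_\sigma$, the Plancherel density, is
continuous on $\R$ and positive away from $0$.
\end{fact}

\begin{fact}[{\cite[Chs.~VIII, XII, XIV, XVI]{Kn}, \cite{BB}, \cite{Li}}]
\label{dual}
The unitary dual $\hat G$ is the disjoint union of the following three sets.
\begin{enumerate}
\item The non-tempered representations. For $\Ree\lambda>0$ the representation
$H_{\sigma,\lambda}$ has finite length and a unique maximal submodule, with
quotient $I^{\sigma,\lambda}$. These quotients are pairwise inequivalent and
non-tempered, and the unitarizable ones make up the first set. If
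$I^{\sigma,\lambda}$ is unitarizable, then $\lambda$ is real,
$\sigma\cong\sigma^w$, and $p_\sigma(0)=0$.
\item The irreducible representations $\bar H_{\sigma,i\mu}$, $\mu>0$, and the
irreducible summands of the $\bar H_{\sigma,0}$. There are two summands if
$\sigma\cong\sigma^w$ and $p_\sigma(0)\ne0$, and one otherwise. All of these are
tempered, and the only equivalences are $\bar H_{\sigma,0}\cong\bar H_{\sigma^w,0}$.
\item The discrete series $\hat G_d$. It is countable, and it is empty exactly if
$X=\R H^n$ with $n$ odd. Its members are isolated points of the tempered dual.
\end{enumerate}
\end{fact}

We write $I^{\sigma,\lambda}$ also for the unitary completion. By the
Casselman--Wallach theorem \cite[Ch.~11]{Wa}, every
$\pi\in\hat G\setminus\hat G_d$ thus admits a continuous equivariant surjection
\begin{equation}\label{quot}
q:H_{\sigma,\lambda}\to V_{\pi,\infty}\ ,\qquad
\lambda\in[0,\infty)\cup i(0,\infty)\ .
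\end{equation}

The third fact is the abstract Plancherel theorem in the form of
Gelfand--Kostyuchenko.

\begin{fact}[{\cite[\S\S1, 2]{Be}}]\label{GK}
Let $\cK\subset L^2$ be a closed invariant subspace with orthogonal projection
$\mathrm{pr}$. Then $\cK\cong\int^\oplus_{\hat G}\cK_\pi\,d\kappa(\pi)$, where
$\cK_\pi$ is a non-zero multiple of $V_\pi$. There are continuous $G$-maps
$\alpha_\pi:C_c^\infty(\Gamma\backslash G,\vp)\to\cK_\pi$ such that
$\pi\mapsto\alpha_\pi F$ represents $\mathrm{pr}F$. For almost every $\pi$ the
adjoint of $\alpha_\pi$, restricted to a suitable copy of $V_\pi$, gives a non-zero
invariant $\phi_\pi:V_{\pi,\infty}\to V_\vp$ with
$$|(c_{\phi_\pi,v},F)|\le\|v\|\,\|\alpha_\pi F\|\qquad\text{for all }v\text{ and }F\ .$$
\end{fact}

\section{The transfer operator and the continuation of $\ext$}\label{mero}

Let $\cB_\lambda\subset\cB_\lambda^{-\infty}$ be the spaces of invariant smooth and
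distribution sections over $\Omega$ which transform under $P$ like the elements of
$\cD_\lambda$. They are spaces of sections of a bundle over the compact manifold
$B$. We fix once and for all a smooth function $r>0$ on $\{g\mid gP\in\Omega\}$
with $r(\gamma gma_tn)=e^tr(g)$, for instance
$r(g)=\sum_\gamma\eta(\gamma gP)e^{h(\gamma g)}$. Multiplication by $r^\lambda$
identifies $\cB_0^{-\infty}$ with $\cB_\lambda^{-\infty}$.

Using this identification, we call a family of maps
$\cB_\lambda^{-\infty}\to\cD_\lambda$ \emph{meromorphic} if, on each disc and for
all large $n$, it is the transpose of a meromorphic family of bounded operators
from $C^n$-sections over $\partial X$ to $C^n$-sections over $B$. Its Laurent
coefficients are then determined by their values on smooth sections. Put
$$\cL_\lambda=\cL_{\sigma,\lambda}:=
\{\phi\in{}^\Gamma\cD_\lambda\mid\supp\phi\subset\Lambda\}\ .$$

\begin{theorem}\label{cont}\mbox{}
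\begin{enumerate}
\item Each $\cL_\lambda$ is finite-dimensional. The set of $\lambda$ with
$\cL_\lambda\ne0$ is closed, discrete, and contained in
$\{\Ree\lambda\le\delta_\Gamma\}$.
\item There is a unique meromorphic family
$\ext_\lambda:\cB_\lambda^{-\infty}\to{}^\Gamma\cD_\lambda$, $\lambda\in\C$, with
$(\ext_\lambda f)_{|\Omega}=f$. Its singular Laurent coefficients have finite rank.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C^n$ be the space of $C^n$-sections of $K\times_M(V_\sigma\otimes V_\vp^*)$.
We use the norm $\|u\|_n=\sum_{j\le n}\sup|\nabla^ju|$, where $|\nabla^j u|$ is the
operator norm of a multilinear form. Then $\cD_\lambda$ is the dual of $C^\infty$,
and invariance means $\phi\circ\tau_\lambda(\gamma)=\phi$, where $\tau_\lambda$ is
the tensor product of $\pi_\lambda$ with the dual of $\vp$.

Fix $\nu>\delta_\Gamma$, apply Lemma \ref{expand}, and set
$$L_\lambda u:=\sum_{\gamma\in S}\tau_\lambda(\gamma^{-1})(\eta_\gamma u)\ ,\qquad
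\eta_0:=1-\sum_{\gamma\in S}\eta_\gamma\in C_c^\infty(\Omega)\ .$$
Every $\phi\in{}^\Gamma\cD_\lambda$ satisfies
\begin{equation}\label{key}
\phi\circ(1-L_\lambda)=\eta_0\phi\ .
\end{equation}
We have $(L_\lambda u)(b)=\sum_\gamma A_\gamma(\lambda,b)u(\gamma b)$ for
$b\in\partial X$. The coefficient $A_\gamma$ is smooth and entire in $\lambda$, and
its norm at $b=kP$ is $\eta_\gamma(\gamma kP)e^{-(\Ree\lambda+\rho)h(\gamma k)}$.

Let $\lambda$ vary in an arbitrary open disc containing $\nu$ and $\rho$. The terms
of $\nabla^nL_\lambda u$ which involve $n$ derivatives of $u$ are
$A_\gamma\cdot(\nabla^nu)(D\gamma\,\cdot,\dots,D\gamma\,\cdot)$. So Lemma
\ref{expand}, 1.\ gives
$$\|L_\lambda u\|_n\le C2^{-n}\|u\|_n+C_n\|u\|_{n-1}$$
with $C$ independent of $n$. If $C2^{-n}\le1/2$, it follows that
$$\|u\|_n\le2\|(1-sL_\lambda)u\|_n+2C_n\|u\|_{n-1}\ ,\qquad 0\le s\le1\ .$$
The inclusion $C^n\subset C^{n-1}$ is compact, so $1-sL_\lambda$ has closed range
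and finite-dimensional kernel on $C^n$. The index of such operators is locally
constant \cite[IV.5]{Ka}. Hence $1-L_\lambda$ is Fredholm of index zero on $C^n$.

If $\Ree\lambda=\nu$, then $\|L_\lambda u\|_0\le\frac12\|u\|_0$ by Lemma
\ref{expand}, 2. In this case $1-L_\lambda$ is injective and therefore invertible.
By the analytic Fredholm theorem \cite[XI.8]{GGK}, $(1-L_\lambda)^{-1}$ is
meromorphic on the disc, with singular coefficients of finite rank. The families
obtained for different $n$ are restrictions of each other.

By (\ref{key}) the space $\cL_\lambda$ annihilates the range of $1-L_\lambda$. Any
finitely many distributions are continuous on some $C^{n'}$, $n'\ge n$. As the
index on $C^{n'}$ is zero, we get
$$\dim\cL_\lambda\le\sup_{n'\ge n}\dim\ker(1-L_\lambda)_{|C^{n'}}
\le\dim\ker(1-L_\lambda)_{|C^n}\ .$$
This proves 1., because $\nu>\delta_\Gamma$ and the disc were arbitrary.

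Uniqueness in 2.\ follows from 1. For existence define
$$\ext_\lambda f:=(\eta_0f)\circ(1-L_\lambda)^{-1}\ .$$
We must show that this is invariant and restricts to $f$. Both statements are
identities of meromorphic families. It suffices to check them for smooth $f$ and
for those $\lambda$ on the line $\Ree\lambda=\rho$ where $1-L_\lambda$ is
invertible. On this line $|f|$ is a function on $B$, hence bounded. So the
extension of $f$ by zero is an invariant distribution, and by (\ref{key}) it equals
$\ext_\lambda f$.
\end{proof}

For $\Ree\lambda>\delta_\Gamma$ invariant extensions are unique. Hence $\ext$ is
the continuation of the map defined by a Poincar\'e series in \cite{BO}. The
functions $c_{\ext_\lambda f,v}$ are the \emph{Eisenstein series}.

\section{Asymptotics of matrix coefficients}\label{asym}

We evaluate (\ref{pair}) in two charts and move $a_t$ to the right. This gives
\begin{align}
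c^\sharp_{\phi,v}(k,t,l)&=e^{\lambda t}\int_{\bar N}\phi(kx_t)\,v(lwx)\,dx
\label{first}\\
&=e^{-\lambda t}\int_{\bar N}\phi(kw^{-1}x)\,v(lx_t)\,dx\ .\label{second}
\end{align}
Both formulas hold for smooth $\phi$. For a distribution $\phi$, the first holds if
$v$ vanishes near $lP$, and the second if $\phi$ vanishes near $kP$. Put
$$J'\phi(g):=\int_{\bar N}\phi(gw^{-1}x)\,dx\ ,\qquad gP\notin\supp\phi\ .$$
This is the Knapp--Stein transform of $\phi$ away from its support, formed with
$w^{-1}$ in place of $w$. It is smooth, it is invariant if $\phi$ is, and
\begin{equation}\label{Jprime}
J'\phi(gma_tn)=e^{-(\lambda+\rho)t}J'\phi(g)\,\sigma(wmw^{-1})\ .
\end{equation}

\begin{lem}\label{as}
Let $\Ree\lambda\ge0$, $\phi\in\cD_\lambda$, $v\in H_\lambda$, and $t\to\infty$.
\begin{enumerate}
\item If $\phi$ vanishes on a fixed neighbourhood of $\Sigma$, and $k\in\Sigma$,
then $$c^\sharp_{\phi,v}=e^{-\lambda t}\big(J'\phi(k)v(l)+O(e^{-t})\big)\ .$$
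\item If $\phi$ is smooth and $\lambda>0$, then
$c^\sharp_{\phi,v}=e^{\lambda t}\big(\phi(k)Jv(l)+o(1)\big)$.
\item If $\phi$ is smooth and $\lambda\in i\R\setminus\{0\}$, then
$$c^\sharp_{\phi,v}=e^{\lambda t}\phi(k)Jv(l)+e^{-\lambda t}b(k,l)+O(e^{-t/2})\ ,$$
where $b(k,l)$ depends continuously on $(\lambda,\phi,v,k,l)$.
\end{enumerate}
The estimates are uniform in $k$ and $l$, for $\lambda$ in compact sets, and for
$\phi$ and $v$ in bounded sets of the spaces in question.
\end{lem}
\begin{proof}
In case 1.\ the distributions $\phi(kw^{-1}\,\cdot)$ on $\bar N$ form a bounded set
and are supported in a fixed compact set. Near that set $v(lx_t)-v(l)$ and all its
$x$-derivatives are $O(e^{-t})$. Now apply (\ref{second}).

We turn to 2.\ and 3. For $x\ne e$ the Bruhat decomposition gives $wx=x^*p(x)$ with
$x^*\in\bar N$, $p(x)\in P$. We have $(x_t)^*=(x^*)_{-t}$ and
$p(x_t)=a_{-t}p(x)a_{-t}$. Hence $|x^*|\le C|x|^{-1}$ and $v(lwx)=j(x)v(lx^*)$,
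where $j(x)\in\mathrm{End}(V_\sigma)$ has degree $-2\lambda-2\rho$ and is entire in
$\lambda$. It follows that
$$V(x):=v(lwx)-1_{|x|>1}\,j(x)v(l)=O\big((1+|x|)^{-2\Ree\lambda-2\rho-1}\big)\ .$$
The same decomposition shows that $\Phi(x):=\phi(kx)$ is
$O((1+|x|)^{2\Ree\lambda-2\rho})$. Moreover $\Phi(x)-\Phi(e)=O(|x|)$ for $|x|\le1$.

By homogeneity $\int_{1<|x|\le e^t}j(x)\,dx=\frac{1-e^{-2\lambda t}}{2\lambda}j_0$
with $j_0$ entire in $\lambda$. In particular
$$Jv(l)=\int_{\bar N}V(x)\,dx+\frac{j_0v(l)}{2\lambda}\ .$$
This holds for $\Ree\lambda>0$, and by continuation for $\Ree\lambda>-\frac12$,
$\lambda\ne0$. Put $\Phi_1(y):=\Phi(y)-1_{|y|\le1}\Phi(e)$. We insert the
definitions of $V$ and $\Phi_1$ into (\ref{first}) and substitute $y=x_t$ in the
term containing $\Phi_1$. The result is
\begin{align*}
e^{-\lambda t}c^\sharp_{\phi,v}=\ &\Phi(e)Jv(l)
+\int_{\bar N}\big(\Phi(x_t)-\Phi(e)\big)V(x)\,dx\\
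&+e^{-2\lambda t}\Big(\int_{|y|>e^{-t}}\Phi_1(y)j(y)\,dy
-\frac{\Phi(e)j_0}{2\lambda}\Big)v(l)\ .
\end{align*}
The first integral is $O(e^{-t/2})$, since
$|\Phi(x_t)-\Phi(e)|\le Ce^{-t/2}|x|^{1/2}(1+|x|)^{2\Ree\lambda}$. The integrand
$\Phi_1j$ is $O(|y|^{-4\rho})$ at infinity and $O(|y|^{1-2\Ree\lambda-2\rho})$ near
$e$. For imaginary $\lambda$ the second integral therefore differs by $O(e^{-t})$
from the convergent integral over all of $\bar N$. This proves 3. For $\lambda>0$
the second line is at most
$Ce^{-2\lambda t}(1+\int_{e^{-t}}^1s^{-2\lambda}ds)$, which tends to zero. This
proves 2.
\end{proof}

For bounded $t$ the matrix coefficients are bounded, with the same uniformity. By
(\ref{outside}), expansions obtained for $k\in\Sigma$ thus hold wherever
$\vartheta\ne0$, if we read their main terms as zero for $k\notin\Sigma$. We shall
do so without further mention.

The next lemma plays the role of the unique continuation statements of \cite{BS}
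and \cite[\S6]{BO}. Its proof follows M.~Riesz's moment argument \cite{Ri}.

\begin{lem}\label{uc}
Let $0\ne\phi\in\cD_\lambda$. Suppose that $\phi$ and $J'\phi$ both vanish on some
non-empty open set. Then there is a non-zero $G$-map
$H_{\sigma,\lambda}\to H_{\sigma',\lambda+d}$ for some $\sigma'\in\hat M$ and some
integer $d\ge1$. In particular, $\lambda$ is real.
\end{lem}
\begin{proof}
After a translation the open set contains $wP$. Then $\phi$ is a compactly
supported distribution on the chart $\bar N$. Via $\pi_\lambda$ the algebra
$\mathfrak g$ and the group $MA$ act on $C^\infty(\bar N,V_\sigma)$. The subspace
where $a_t$ acts by $e^{(\lambda+\rho+d)t}$ consists of the smooth functions of
degree $d$. It is a finite-dimensional space $\cP_d$ of polynomials, zero for
$d<0$. Hence $\cP:=\bigoplus_{d\ge0}\cP_d$ is a $\mathfrak g$-module in which
$\mathfrak n$ raises the degree.

For a constant $v_0\in\cP_0$ and $g$ near $e$ we have
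$\langle\phi,\pi_\lambda(g)v_0\rangle=J'\phi(gw)v_0=0$. So $\phi$ annihilates the
graded $M$-stable submodule $\cS:=\mathcal U(\mathfrak g)\cP_0$. Since polynomials
are dense in $C^\infty(\bar N,V_\sigma)$, we have $\cS\ne\cP$.

Let $d\ge1$ be minimal with $\cS_d\ne\cP_d$, and let $V_{\sigma'}$ be an
irreducible $M$-quotient of $\cP_d/\cS_d$. For $v\in H_\lambda$ let
$\ell(v)\in V_{\sigma'}$ be the image of the part of degree $d$ in the Taylor
series of $v_{|\bar N}$ at $e$. Then $\ell\ne0$, and $\ell$ vanishes on
$\mathfrak nH_\lambda$ because all parts of lower degree lie in $\cS$. Thus
$\ell\circ\pi_\lambda(ma_tn)=e^{(\lambda+d+\rho)t}\sigma'(m)\ell$. The required map
sends $v$ to $g\mapsto\ell(\pi_\lambda(g^{-1})v)$. Comparing Casimir eigenvalues we
find that $(\lambda+d)^2-\lambda^2$ is real.
\end{proof}

\section{Square integrable invariant distributions}\label{disc}

We first construct test functions which move to infinity and detect
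$\phi_{|\Omega}$. Similar functions occur in \cite[\S9]{BO}. Fix an open
neighbourhood $O\subset\partial X$ of $wP$ whose closure does not contain $eP$.

\begin{ddd}
A test pair $(f,u)$ for $\sigma$ consists of smooth functions
$f:K\to\Hom(V_\sigma,V_\vp)$ and $u:K\to V_\sigma$ with $f(km)=f(k)\sigma(m)$ and
$u(lm)=\sigma^w(m)^{-1}u(l)$, such that $\supp f$ is small and $u$ vanishes on $O$.
For $\beta\in C_c^\infty(\R)$ and large $s$ define $F^0\in C_c^\infty(G,V_\vp)$ by
$$(F^0)^\sharp(k,t,l)=\beta(t-s)f(k)u(l)\ ,$$
and put $F_{\beta,s}(g):=\sum_\gamma\vp(\gamma)F^0(\gamma^{-1}g)$.
\end{ddd}

If $\chi$ is adapted to $\supp f$ and $s$ is large, then $\chi$ is $1$ on the
support of $F^0$ and $0$ on its other translates. Hence
\begin{equation}\label{Fsharp}
F_{\beta,s}^\sharp(k,t,l)=\beta(t-s)f(k)u(l)\qquad\text{wherever }\vartheta\ne0\ .
\end{equation}
By (\ref{polar}) the $F_{\beta,s}$ stay bounded in $L^2$ and tend weakly to zero as
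$s\to\infty$.

Sections with small support span the compactly supported sections over $\Omega$. We
choose countably many $f$ with dense span, and a countable dense set of functions
$u$. Let $\cT_\sigma$ be the resulting countable set of test pairs.

\begin{lem}\label{detect}
Let $\phi\in{}^\Gamma\cD_\lambda$ with $\phi_{|\Omega}\ne0$. There are
$(f,u)\in\cT_\sigma$, $v\in H_\lambda$, and $c\ne0$ such that for all $\beta$
$$\lim_{s\to\infty}e^{-\lambda s}(c_{\phi,v},F_{\beta,s})
=c\int_\R e^{\lambda t}\,\overline{\beta(t)}\,dt\ .$$
\end{lem}
\begin{proof}
Take $v$ supported in $O$ with $\int_{\bar N}v(wx)\,dx\ne0$. For $l\notin O$ the
functions $v(lw\,\cdot)$ are supported in a fixed compact subset of $\bar N$. So
$Jv(l)=\int v(lwx)\,dx$ makes sense for every $\lambda$, and $Jv(e)\neq0$. As a
distribution in $k\in K$, $\phi(ky)$ depends continuously on $y\in G$. Therefore
(\ref{first}) and (\ref{schur}) give, for $t\to\infty$,
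$$\Psi(t):=\iint\big(e^{-\lambda t}c^\sharp_{\phi,v},f(k)u(l)\big)\,dk\,dl
\ \longrightarrow\ \frac{(Jv,u)}{\dim V_\sigma}\int_K\tr\big(\phi(k)f(k)^*\big)dk\ .$$
The limit is non-zero for some $(f,u)\in\cT_\sigma$. Unfolding the sum over
$\Gamma$ we obtain
$(c_{\phi,v},F_{\beta,s})=\int\omega(t)\Psi(t)e^{\lambda t}\overline{\beta(t-s)}\,dt$,
and the lemma follows.
\end{proof}

\begin{ddd}
Put $U_\lambda=U_{\sigma,\lambda}:=\{\phi\in\cL_\lambda\mid J'\phi=0\text{ on }\Omega\}$.
For $\lambda>0$ let $E_\lambda=E_{\sigma,\lambda}$ be the image of the residue of
$\ext$ at $\lambda$. For an irreducible summand $\pi$ of $\bar H_{\sigma,0}$ let
$U^\pi_{\sigma,0}$ consist of the elements of $U_{\sigma,0}$ which vanish on the
other summand, if there is one.
\end{ddd}

In the notation of \cite{BO} the first two spaces are
$U_\Lambda(\tilde\sigma_\lambda,\vp)$ and $E_\Lambda(\tilde\sigma_\lambda,\vp)$,
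where $\tilde\sigma$ is dual to $\sigma$.

\begin{prop}\label{mult}\mbox{}
\begin{enumerate}
\item Let $\Ree\lambda>0$. If $\cL_{\sigma,\lambda}\ne0$, then
$I^{\sigma,\lambda}$ is unitarizable. If it is unitarizable, then its multiplicity
space is $\cL_{\sigma,\lambda}$.
\item For an irreducible summand $\pi$ of $\bar H_{\sigma,0}$ we have
$M_\pi=U^\pi_{\sigma,0}$.
\item For $\pi=\bar H_{\sigma,i\mu}$, $\mu>0$, we have $M_\pi=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Ree\lambda\ge0$. If $\phi\in{}^\Gamma\cD_\lambda$ is square integrable, then
$(c_{\phi,v},F_{\beta,s})\to0$, and Lemma \ref{detect} shows that
$\phi\in\cL_\lambda$. Conversely, let $\phi\in\cL_\lambda$ and insert Lemma
\ref{as}, 1.\ into (\ref{polar}). If $\Ree\lambda>0$, then $\phi$ is square
integrable. If $\Ree\lambda=0$, then it is square integrable exactly if
$\chi J'\phi=0$, that is, if $\phi\in U_\lambda$. This proves 2., and together with
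Lemma \ref{uc} it proves 3.

For 1.\ it remains to note that a square integrable $\phi\neq0$ factors through
$I^{\sigma,\lambda}$. Indeed, $v\mapsto c_{\phi,v}$ maps the $K$-finite vectors
onto a unitary module of finite length. Such a module is semisimple, so it is
$I^{\sigma,\lambda}$ by Fact \ref{dual}, 1.
\end{proof}

In particular, for $\lambda>0$ the space $\cL_\lambda$ has a scalar product with
$(c_{\phi,v},c_{\phi',v'})=(\phi,\phi')(qv,qv')$. The limit argument in the next
proof is used in \cite[\S7]{BO} to bound the order of the poles. Here it also
yields the scalar products of the residues.

\begin{prop}\label{resid}
At $\lambda>0$ the family $\ext$ has at most a simple pole, and
$\cL_\lambda=E_\lambda\oplus U_\lambda$ is an orthogonal decomposition.
\end{prop}
\begin{proof}
Let $n\ge1$ be such that $(\mu-\lambda)^n\ext_\mu$ is holomorphic at $\mu=\lambda$.
For $f\in\cB_0$ put $\phi_\mu:=(\mu-\lambda)^n\ext_\mu(r^\mu f)$. Then
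$\phi_\lambda\in\cL_\lambda$ and
$$\phi_\mu=(1-\eta)\phi_\mu+(\mu-\lambda)^n\eta r^\mu f\ .$$
Let $\phi'\in\cL_\lambda$, fix $v,v'$ as functions on $K$, and let $\mu<\lambda$ be
close to $\lambda$. By Lemma \ref{as}, 1.\ and 2.\ the integral
$(c_{\phi_\mu,v},c_{\phi',v'})$ converges absolutely. It defines a continuous
invariant sesquilinear form on $H_\mu\times H_\lambda$. This form vanishes, because
the two Casimir eigenvalues are real and distinct. Thus
$$0=(c_{(1-\eta)\phi_\mu,v},c_{\phi',v'})
+(\mu-\lambda)^n\int_0^\infty e^{(\mu-\lambda)t}\,\Theta(\mu,t)\,dt\ ,$$
where $\Theta(\mu,t):=\iint(e^{-\mu t}c^\sharp_{\eta r^\mu f,v},
e^{\lambda t}c^\sharp_{\phi',v'})\,\vartheta\,dk\,dl$. By the same lemma
$\Theta(\mu,t)$ is bounded, and as $(\mu,t)\to(\lambda,\infty)$ it tends to
$$\Theta:=\omega_X\iint\chi(kP)\big((r^\lambda f)(k)Jv(l),\,J'\phi'(k)v'(l)\big)\,dk\,dl\ .$$
Let $\mu\uparrow\lambda$. Dominated convergence applies to the first term, and
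$(\lambda-\mu)\int_0^\infty e^{(\mu-\lambda)t}\Theta(\mu,t)\,dt\to\Theta$. Hence
\begin{equation}\label{abel}
(c_{\phi_\lambda,v},c_{\phi',v'})=\begin{cases}\Theta\ ,&n=1\ ,\\ 0\ ,&n\ge2\ .\end{cases}
\end{equation}
For $n\ge2$ the choice $\phi'=\phi_\lambda$ gives $\phi_\lambda=0$. So the pole is
at most simple, and we may take $n=1$. Since the residue has finite rank,
$\phi_\lambda$ then runs through all of $E_\lambda$. By (\ref{abel}) we have
$U_\lambda\perp E_\lambda$.

Conversely, let $0\ne\phi'\perp E_\lambda$, so that $\Theta=0$ for all $f,v,v'$. By
Proposition \ref{mult} and Fact \ref{dual} there is an isomorphism
$T:\sigma^w\to\sigma$. Choose $v$ with $Jv\ne0$ and define $v'$ by $v'=TJv$ on $K$.
Take $f:=r^\lambda(J'\phi')T$, which lies in $\cB_0$ by (\ref{Jprime}). Then
$$0=\iint\chi(kP)\,r(k)^{2\lambda}\,|J'\phi'(k)v'(l)|^2\,dk\,dl\ .$$
The values of $v'$ span $V_\sigma$, so $\phi'\in U_\lambda$. Thus $U_\lambda$ is
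the orthogonal complement of $E_\lambda$ in the finite-dimensional space
$\cL_\lambda$.
\end{proof}

\section{Wave packets}\label{wave}

For real $\mu$ the space $\cB_{i\mu}$ has the scalar product
$\int_K\chi(kP)\tr(f(k)f'(k)^*)\,dk$. This is the integral of a density over $B$
and does not depend on $\chi$. Let $\bar\cB_{i\mu}$ be the completion, and put
$$\cH^\sigma_{ac}:=\int^\oplus_{(0,\infty)}\bar\cB_{i\mu}\hat\otimes\bar H_{\sigma,i\mu}
\ \frac{2\pi\omega_X}{\dim V_\sigma}\,p_\sigma(\mu)\,d\mu\ .$$
Let $\cW_\sigma$ be the span of the families $\psi:\mu\mapsto f_\mu\otimes v_\mu$
such that $r^{-i\mu}f_\mu\in\cB_0$ and $v_\mu\in H_{i\mu}$ depend continuously on
$\mu$ in the $C^\infty$-topologies, and whose support is a compact subset of
$(0,\infty)$ free of poles of $\mu\mapsto\ext_{i\mu}$. This space is dense in
$\cH^\sigma_{ac}$ and stable under $G$ and $\mathfrak g$.

\begin{ddd}
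The wave packet transform is the equivariant linear map
$W=W_\sigma:\cW_\sigma\to C^\infty(\Gamma\backslash G,\vp)$ given by
$$W\psi:=\int_0^\infty c_{\ext_{i\mu}f_\mu,\,v_\mu}\;p_\sigma(\mu)\,d\mu\ .$$
\end{ddd}

For $K$-finite $v$ this is the transform $WP_\sigma$ of \cite{BO}. We compare it
with the Fourier integral
$$A_\psi(k,t,l):=1_\Sigma(k)\int_0^\infty e^{i\mu t}f_\mu(k)\,Jv_\mu(l)\,p_\sigma(\mu)\,d\mu
\ \in\ L^2(K\times\R\times K,V_\vp)\ .$$

\begin{lem}\label{move}
Let $\psi\in\cW_\sigma$. For continuous functions $\zeta$ of $\mu$ we have
$W(\zeta\psi)\in L^2$ and $\|W(\zeta\psi)\|\le C_\psi\sup_{\supp\psi}|\zeta|$.
Moreover,
$$\lim_{s\to\infty}\int\big|W(e^{-is\mu}\psi)^\sharp(k,t,l)-A_\psi(k,t-s,l)\big|^2
\;\vartheta\;dk\,dt\,dl=0\ .$$
\end{lem}
\begin{proof}
Apply Lemma \ref{as}, 3.\ to $\eta f_\mu$ and Lemma \ref{as}, 1.\ to
$(1-\eta)\ext_{i\mu}f_\mu$. Wherever $\vartheta\ne0$ we get
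$$c^\sharp_{\ext_{i\mu}f_\mu,v_\mu}=1_\Sigma(k)e^{i\mu t}f_\mu(k)Jv_\mu(l)
+e^{-i\mu t}b_\mu(k,l)+R_\mu(k,t,l)$$
with $|b_\mu|\le C$ and $|R_\mu|\le Ce^{-t/2}$. Integrate this against
$\zeta p_\sigma\,d\mu$. The first two terms become Fourier transforms of bounded
functions with compact support, and the third is $O(e^{-t/2}\sup|\zeta|)$. This
gives the norm estimate.

Now let $\zeta=e^{-is\mu}$. The first term is $A_\psi(k,t-s,l)$. The second is
$A'(k,t+s,l)$ for a fixed square integrable function $A'$, so its norm over $t>0$
tends to zero. The third tends to zero pointwise by the Riemann--Lebesgue lemma,
and in norm by dominated convergence.
\end{proof}

\begin{prop}\label{isom}
$W_\sigma$ extends to a $G$-equivariant isometry $\cH^\sigma_{ac}\to L^2$.
\end{prop}
\begin{proof}
All $\mathcal U(\mathfrak g)$-derivatives of a wave packet are wave packets and
thus lie in $L^2$. So wave packets are smooth vectors, and the Casimir operator is
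symmetric on them. It corresponds to multiplication by $c_\sigma-\mu^2$. Hence
$$(W(\zeta\psi),W\psi')=(W\psi,W(\bar\zeta\psi'))$$
for polynomials $\zeta$ in $\mu^2$. By Weierstrass' theorem and Lemma \ref{move}
this holds for all continuous $\zeta$. In particular
$\|W\psi\|=\|W(e^{-is\mu}\psi)\|$ for all $s$. Letting $s\to\infty$ we obtain
$$\|W\psi\|^2=\lim_{s\to\infty}\int|A_\psi(k,t,l)|^2\,\vartheta(k,t+s)\,dk\,dt\,dl
=\omega_X\int|A_\psi|^2\,\chi(kP)\,dk\,dt\,dl\ .$$
We evaluate the right side with Plancherel's formula on $\R$, then (\ref{schur}),
then Fact \ref{KS}. For $\psi=\sum_jf^j\otimes v^j$ it equals
$$\frac{2\pi\omega_X}{\dim V_\sigma}\sum_{j,j'}\int_0^\infty
(f^j_\mu,f^{j'}_\mu)\,(Jv^j_\mu,Jv^{j'}_\mu)\,p_\sigma(\mu)^2\,d\mu=\|\psi\|^2\ .$$
\end{proof}

\begin{kor}\label{regular}
The family $\ext$ has no pole on $i\R\setminus\{0\}$. So the condition on poles in
the definition of $\cW_\sigma$ is empty.
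\end{kor}
\begin{proof}
Fix $f\in\cB_0$, $v$, and $F\in C_c^\infty(\Gamma\backslash G,\vp)$. The function
$y(\mu):=(c_{\ext_{i\mu}(r^{i\mu}f),v},F)$ is meromorphic. If
$\zeta\in C_c(0,\infty)$ is supported away from the poles of $\ext_{i\mu}$, then
Proposition \ref{isom} gives
$$\Big|\int\zeta\,y\,p_\sigma\,d\mu\Big|=|(W(\zeta r^{i\mu}f\otimes v),F)|
\le C\|\zeta\|_{L^2(p_\sigma d\mu)}\ .$$
Hence $y\in L^2((0,\infty),p_\sigma d\mu)$, and $y$ has no pole with $\mu>0$. Since
$f,v,F$ are arbitrary, the same is true of $\ext_{i\mu}$. Complex conjugation
replaces $\sigma$ and $\vp$ by their duals and gives the case $\mu<0$.
\end{proof}

By Fact \ref{dual}, 2.\ the spaces $\cH^\sigma_{ac}$ are direct integrals over
pairwise disjoint subsets of $\hat G$, with respect to measures without atoms. As
$G$ is of type I, their images are orthogonal to each other and to every
irreducible subrepresentation of $L^2$. Let $L^2_{ac}$ be the Hilbert sum of these
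images. For $\zeta\in L^2(0,\infty)$ put
$\check\zeta(t):=\int_0^\infty e^{i\mu t}\zeta(\mu)\,d\mu$.

\begin{lem}\label{approx}
For each test pair there is a constant $C$ such that for all
$\beta\in C_c^\infty(\R)$ and $\zeta\in L^2(0,\infty)$
$$\limsup_{s\to\infty}\ \dist(F_{\beta,s},L^2_{ac})\le C\,\|\beta-\check\zeta\|_{L^2(\R)}\ .$$
\end{lem}
\begin{proof}
By density we may assume $\zeta\in C_c(0,\infty)$. Let $(f,u)$ be the test pair,
and choose $\chi$ and $\Sigma$ adapted to $\supp f$. Regard $f$ as an element of
$\cD_{i\mu}$, and let $f_\mu\in\cB_{i\mu}$ be the sum of its $\Gamma$-translates,
which is locally finite on $\Omega$. Then $1_\Sigma f_\mu=f$ on $K$. Put
$v_\mu:=\zeta(\mu)p_\sigma(\mu)^{-1}J^{-1}u$ and $\psi:=f_\mu\otimes v_\mu$. We get
$A_\psi=\check\zeta(t)f(k)u(l)$. Now compare Lemma \ref{move} with (\ref{Fsharp}),
using $\vartheta\le\omega_X$.
\end{proof}

\section{The Plancherel theorem}\label{final}

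We begin with completeness.

\begin{prop}\label{complete}
The orthogonal complement $\cK$ of $L^2_{ac}$ is the closed span of the irreducible
subrepresentations of $L^2$.
\end{prop}
\begin{proof}
We have seen that $\cK$ contains this span. Apply Fact \ref{GK} to $\cK$. It
suffices to show that $\kappa$ is concentrated on a countable set.

Let $\zeta$ be a Schwartz function which is positive on $(0,\infty)$ and zero
elsewhere. Choose $\beta_j\in C_c^\infty(\R)$, $j\ge0$, with $0\ne\beta_0\ge0$ and
$\beta_j\to\check\zeta$ in $L^1(\R)$ and in $L^2(\R)$. For each of the countably
many test pairs in $\bigcup_\sigma\cT_\sigma$ put
$$N_j(\pi):=\liminf_{s\to\infty,\ s\in\mathbb N}\|\alpha_\pi F_{\beta_j,s}\|\ .$$
Fatou's lemma and Lemma \ref{approx} give
$\int N_j^2\,d\kappa\le C^2\|\beta_j-\check\zeta\|^2_{L^2(\R)}$. We apply Fatou's
lemma once more, now in $j$. It follows that almost every $\pi$ satisfies, for all
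these test pairs,
\begin{equation}\label{ae}
N_0(\pi)<\infty\ ,\qquad\liminf_{j\to\infty}N_j(\pi)=0\ .
\end{equation}

Let $\pi\notin\hat G_d$ satisfy (\ref{ae}) and the conclusion of Fact \ref{GK}.
Take $q$ as in (\ref{quot}), and assume $\lambda\ne0$. Then $\phi:=\phi_\pi\circ q$
is a non-zero element of ${}^\Gamma\cD_\lambda$, and
$|(c_{\phi,v},F)|\le\|qv\|\,\|\alpha_\pi F\|$. Suppose that $\phi_{|\Omega}\ne0$,
and choose $(f,u)$, $v$, $c$ by Lemma \ref{detect}. If $\lambda>0$, that lemma
gives $N_0(\pi)=\infty$. If $\lambda=i\mu$ with $\mu>0$, it gives
$$\|qv\|\,N_j(\pi)\ge|c|\,\Big|\int_\R e^{i\mu t}\overline{\beta_j(t)}\,dt\Big|
\ \longrightarrow\ 2\pi|c|\,\zeta(\mu)>0\ .$$
Both conclusions contradict (\ref{ae}). Therefore
$0\ne\phi\in\cL_{\sigma,\lambda}$.

So almost every $\pi$ lies in $\hat G_d$, or has $\lambda=0$, or has
$\cL_{\sigma,\lambda}\ne0$. By Theorem \ref{cont} there are only countably many
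such $\pi$.
\end{proof}

We now form the Hilbert sums
\begin{gather*}
\cH_{ac}:=\bigoplus_{\sigma\in\hat M}\cH_{ac}^\sigma\ ,\qquad
\cH_{cusp}:=\bigoplus_{\pi\in\hat G_d}M_\pi\hat\otimes V_\pi\ ,\qquad
\cH_{res}:=\bigoplus_{p_\sigma(0)=0}\ \bigoplus_{0<\lambda\le\delta_\Gamma}
E_{\sigma,\lambda}\otimes I^{\sigma,\lambda}\ ,\\
\cH_U:=\Big(\bigoplus_{p_\sigma(0)=0}\ \bigoplus_{0<\lambda\le\delta_\Gamma}
U_{\sigma,\lambda}\otimes I^{\sigma,\lambda}\Big)\ \oplus\
\Big(\bigoplus_{\sigma\in\hat M/w}\ \bigoplus_{\pi\subset\bar H_{\sigma,0}}
U^\pi_{\sigma,0}\otimes V_\pi\Big)\ ,
\end{gather*}
where terms with vanishing first factor are omitted.

\begin{theorem}\label{main}
The wave packet transforms and the matrix coefficient maps define a unitary
equivalence of $G$-representations
$$\cH_{ac}\oplus\cH_{cusp}\oplus\cH_{res}\oplus\cH_U\ \cong\ L^2(\Gamma\backslash G,\vp)\ .$$
The images $L^2_{ac}$, $L^2_{cusp}$, $L^2_{res}$, $L^2_U$ have the following
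properties.
\begin{enumerate}
\item $L^2_{ac}$ is a sum of direct integrals of the unitary principal series, each
with infinite multiplicity. The sum of the other three spaces is the closed span of
all irreducible subrepresentations.
\item The representations in $L^2_{res}\oplus L^2_U$ lie outside the discrete
series, have real infinitesimal character, and have finite multiplicity. Each
$\sigma$ contributes only finitely many of them. If $\delta_\Gamma<0$, then this
space is zero.
\item If $\delta_\Gamma>0$ and $\vp=1$, then $I^{1,\delta_\Gamma}$ occurs exactly
once.
\item Every discrete series representation occurs in $L^2_{cusp}$ with infinite
multiplicity. Thus $L^2_{cusp}=0$ if and only if $X=\R H^n$ with $n$ odd.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{isom} and \ref{complete} give
$L^2\cong\cH_{ac}\oplus\bigoplus_{\pi\in\hat G}M_\pi\hat\otimes V_\pi$. The spaces
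$M_\pi$, $\pi\notin\hat G_d$, were determined in Propositions \ref{mult} and
\ref{resid}. Fact \ref{dual} and Theorem \ref{cont}, 1.\ then give the ranges of
summation and assertion 2. Assertion 1.\ follows since $\bar\cB_{i\mu}$ is
infinite-dimensional.

For 3.\ let $\sigma$ and $\vp$ be trivial, and let $v_0=1$ on $K$. The
Patterson--Sullivan measure (\cite{Pa76}, \cite{Su79}, \cite{Co}) is a positive
measure $0\ne\phi_0\in\cL_{1,\delta_\Gamma}$. So $F_0:=c_{\phi_0,v_0}$ is a positive
$L^2$-eigenfunction of the Laplacian $\Delta$ on $\Gamma\backslash X$. If
$0\ne\phi\in\cL_{1,\delta_\Gamma}$ were orthogonal to $\phi_0$, then
$F:=c_{\phi,v_0}$ would be a non-zero eigenfunction for the same eigenvalue
$\epsilon$, orthogonal to $F_0$. The heat kernel is strictly positive, so
$e^{-\epsilon}|F|\le e^{-\Delta}|F|$. Pairing with $F_0$ shows that equality holds.
Thus $F$ has constant phase, which contradicts $F\perp F_0$.

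For 4.\ suppose that $\pi\in\hat G_d$ has finite multiplicity, possibly zero. Let
$\mathcal A$ be the sum of its isotypic subspace and $L^2_{res}\oplus L^2_U$. A
$K$-type occurs in $H_{\sigma,\lambda}$ for only finitely many $\sigma$, so
$\mathcal A$ is admissible by 2. The complement $\mathcal A^\perp$ is a direct
integral of tempered representations different from $\pi$. By Fact \ref{dual}, 3.\
it does not weakly contain $\pi$.

Let $u\in C_c(G)$ be right $K$-finite, let $z\in V_\vp$ be a unit vector, and let
$g_no$ converge to a point $b\in\Omega$. Put
$$F_n(g):=\sum_{\gamma\in\Gamma}u(g_n^{-1}\gamma^{-1}g)\,\vp(\gamma)z\ .$$
For compact $C\subset G$ the sets $g_nCo$ shrink to $b$. So for large $n$ they are
disjoint from their $\Gamma$-translates, and they leave every compact subset of
$\Gamma\backslash X$. Writing $R$ for right translation, we conclude that
$F_n\to0$ weakly, and that $(R(g)F_n,F_n)=(R(g)u,u)$ for $g$ in a given compact set
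and large $n$.

The $F_n$ involve only a fixed finite set of $K$-types. Hence their projections to
$\mathcal A$ tend to zero in norm. So $(R(g)u,u)$ is a locally uniform limit of
diagonal matrix coefficients of $\mathcal A^\perp$. Such $u$ are dense in $L^2(G)$.
Thus $\mathcal A^\perp$ weakly contains $L^2(G)$, and with it $\pi$. This is a
contradiction.
\end{proof}

We close with some remarks.
\begin{itemize}
\item Tensoring with a finite-dimensional unitary representation of $K$ and taking
$K$-invariants gives the spectral decomposition of the locally homogeneous bundles
over $\Gamma\backslash X$, as in \cite[Thm.~11.2]{BO}.
\item Bunke and Olbrich also show that $L^2_U$ involves only integral infinitesimal
characters. They use that $H_{\sigma,\lambda}$ is irreducible when its
infinitesimal character is not integral \cite[4.3.3]{Cw}. Given this, the statement
follows from Lemma \ref{uc}. In the non-integral case the map
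$H_{\sigma,\lambda}\to H_{\sigma',\lambda+d}$ would be an isomorphism, which Fact
\ref{dual} excludes for $\lambda\ge0$.
\item The case not covered by \cite{BO} does occur. A torsion-free cocompact
lattice of $Spin(8,1)\subset F_4^{-20}$ acts cocompactly on a totally geodesic
$\R H^8$ of curvature $-4$ in the Cayley plane. It has $\delta_\Gamma+\rho=14$,
while $\rho=11$.
\item The results of \cite{BO} on the scattering matrix and on non-unitary twists
are not part of the Plancherel theorem, and they are not reproved here.
\end{itemize}

\end{document}
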